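\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\hfill\mbox{\rule{1.2mm}{3mm}}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Gr}{\mathop{\rm Gr}\nolimits}
\newcommand{\DR}{\mathop{\rm DR}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\pH}{{}^{p}\mathcal{H}}

\begin{document}

\title{Harmonic bundles generate all perverse sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that any local system on a smooth complex algebraic variety, semisimple or not, is contained in a tame harmonic bundle over a Zariski open subset. Globally, any perverse sheaf, and more generally any algebraic holonomic $D$-module, on a smooth projective variety is a subquotient of the fiber at $\lambda=1$ of a polarizable pure twistor $D$-module. In particular, any perverse sheaf is a subquotient of one for which the decomposition theorem holds under all projective morphisms. It is also a subquotient of a limit of semisimple perverse sheaves.

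\vspace{.1in}
\noindent
Keywords: harmonic bundle, filtered local system, twistor $D$-module, perverse sheaf\\
MSC: 14F10, 32S60, 53C07
\end{abstract}

\section{Introduction}

\subsection{Main results}

Varieties are defined over $\C$. Unless otherwise stated, local systems and perverse sheaves have coefficients in $\C$ and are of finite rank. For the background on harmonic bundles, see \cite{s1}, \cite{m1} and \cite{m2}.

\subsubsection{Local systems}

Let $U$ be a smooth quasi-projective variety. We call a local system on $U$ {\em harmonic} if its flat bundle has a tame pluri-harmonic metric. By Mochizuki's Kobayashi-Hitchin correspondence \cite{m2}, this means that it underlies a polystable filtered local system with trivial characteristic numbers.

If $U$ is projective, harmonic is the same as semisimple. In general, the semisimple local systems are those which are harmonic with all weights $0$. When the weights are not $0$, a stable filtered local system may have a non-semisimple underlying local system. Our first theorem says that this accounts for all extensions.

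\begin{thm}[Theorem \ref{thm;local}]\label{thm;A}
Let $L$ be any local system on a smooth connected quasi-projective variety $X$. Then there exist a non-empty Zariski open subset $U\subset X$, a harmonic local system $H$ on $U$, and an injection $L_{|U}\to H$.
\end{thm}

Let $\Pi$ be the Tannaka group of the local systems defined on Zariski open subsets of $X$, with respect to some fiber functor. Let $\mathcal{G}$ be the Tannaka group of the tame harmonic bundles defined on such subsets. The group $\mathcal{G}$ is pro-reductive. By \cite{m2}, it is also the Tannaka group of the polystable filtered Higgs bundles with trivial characteristic numbers. Theorem \ref{thm;A} and Proposition 2.21 of \cite{dm} give the following.

\begin{cor}
The natural homomorphism $\Pi\to\mathcal{G}$ is a closed immersion. Thus, polystable Higgs bundles detect the whole of $\Pi$, including its unipotent radical.
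\end{cor}

\subsubsection{Perverse sheaves and holonomic $D$-modules}

Let $X$ be a smooth projective variety. A polarizable pure twistor $D$-module $\T$ on $X$ has a fiber $\T_1$ at $\lambda=1$, which is a holonomic $D$-module. We call a perverse sheaf {\em harmonic} if it is isomorphic to $\DR(\T_1)$ for a regular $\T$. Any KMS-spectrum is allowed here. The semisimple perverse sheaves are those obtained from the pure imaginary $\T$, which is the key to the solution of Kashiwara's conjecture in \cite{sab}, \cite{m1} and \cite{m3}.

\begin{thm}[Theorem \ref{thm;global}, Theorem \ref{thm;wild}]\label{thm;B}
Let $X$ be a smooth projective variety.
\begin{itemize}
\item Any perverse sheaf on $X$ is a subquotient of a harmonic perverse sheaf on $X$.
\item Any algebraic holonomic $D$-module on $X$ is a subquotient of $\T_1$ for some polarizable wild pure twistor $D$-module $\T$ on $X$.
\end{itemize}
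\end{thm}

No shrinking of $X$ is needed. The theorem also applies to quasi-projective varieties, by extending to a compactification.

\begin{cor}
Any perverse sheaf on $X$ is a subquotient of a perverse sheaf $K$ with the following property. For {\em every} morphism $f:X\to X'$ to a smooth projective variety, the relative hard Lefschetz theorem holds for $K$, and $Rf_*K\simeq\bigoplus_k\pH^k(Rf_*K)[-k]$. Each $\pH^k(Rf_*K)$ again has this property.
\end{cor}

This follows from Theorem \ref{thm;B} and (T2) in Subsection \ref{sub;twistor}.

\subsubsection{Limits of semisimple perverse sheaves}

The construction has a version which does not mention metrics. We call a perverse sheaf $K$ a {\em semisimple limit} if there is a constructible complex $\mathbf{K}$ of $\C[[\tau]]$-modules such that $\mathbf{K}\otimes^L\C\simeq K$ and $\mathbf{K}\otimes\C((\tau))$ is a semisimple perverse sheaf.

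\begin{thm}[Theorem \ref{thm;limit}]
Any perverse sheaf on a smooth projective variety is a subquotient of a semisimple limit.
\end{thm}

\subsubsection{Optimality}

In Theorem \ref{thm;B}, ``subquotient'' cannot be replaced with ``subobject''. In Theorem \ref{thm;A}, we cannot take $H=L_{|U}$.

\begin{prop}[Proposition \ref{prop;opt1}, Proposition \ref{prop;opt2}]
Let $L$ be a non-semisimple local system on a smooth connected projective variety $X$ of dimension $n$.
\begin{itemize}
\item $L[n]$ is not a subobject of any harmonic perverse sheaf.
\item If $X$ is a simple abelian variety and $n\geq 2$, then $L_{|U}$ is not harmonic for any non-empty Zariski open subset $U$.
\end{itemize}
\end{prop}

\subsection{Methods and difficulty}

\subsubsection{Difficulty}

On a curve, we can try to make a given local system stable by adding punctures with suitable flags and weights. Only a degree has to vanish, and Simpson's theorem \cite{s1} then gives the metric. In higher dimension, the flags must be invariant under the monodromy along the divisors, and the second characteristic number must vanish. The latter is the extremal case of the Bogomolov-Gieseker inequality, which was proposed for filtered local systems in \cite{s2} and proved in \cite{m2}. Proposition \ref{prop;opt2} shows that these conditions cannot be satisfied in general. We have to enlarge the local system.

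\subsubsection{Large weights and relative cohomology}

Multiplying a harmonic metric by $|\varphi|^{-2b}$, for a rational function $\varphi$, does not change the local system. If $b$ is large, however, the associated perverse sheaf becomes the $!$-extension along the zeros of $\varphi$ and the $*$-extension along its poles. Hence, certain {\em relative} cohomology groups are fibers of direct images of pure objects, and they carry harmonic metrics.

We apply this to the family of lines through a fixed point. The cohomology of such a line, relative to the fixed point and a moving point, contains any prescribed extension. A linear algebra argument and Beilinson's gluing then give the theorems.

\subsubsection{Earlier work}

Several ingredients have well known sources.
\begin{itemize}
\item Cohomology relative to a moving point occurs in the Long-Moody construction \cite{long} and in Nori's effacement of cohomology classes \cite{nori}. Our family is a resonant relative of Katz's middle convolution \cite{katz}.
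\item The deformation of $j_!$ and $j_*$ by $\varphi^s$ is due to Beilinson and Bernstein \cite{bb}. The simultaneous use of $j_!$ and $j_*$ along different divisors occurs in \cite{b2}.
\item Lemma \ref{lem;quot} is the standard argument for observable subgroups \cite{bhm}.
\end{itemize}
The closest earlier results known to us place iterated extensions of variations of Hodge structure in {\em mixed} variations (\cite{hain}, \cite{de}). Here the ambient objects are pure, and the local systems are arbitrary. Direct images of harmonic bundles with trivial Betti weights are computed in \cite{dps}. For us it is essential that the weights are not trivial.

\begin{rem}
All the analysis is imported from the work of Simpson, Sabbah and Mochizuki. Our results extend the range of their theorems, and they are not of comparable depth. We do not obtain a Higgs-theoretic description of a non-semisimple object itself, nor do we control the rank or the singular locus of the ambient harmonic bundle.
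\end{rem}

\section{Preliminary}

\subsection{Harmonic local systems}\label{sub;harm}

We use the following facts from \cite{jz} and \cite{m1}.
\begin{description}
\item[(H1)] A semisimple local system on a smooth quasi-projective variety is harmonic.
\item[(H2)] Harmonic local systems are stable under direct sums, tensor products, exterior powers and pull backs.
\end{description}

Let $Y$ be a smooth projective variety with a simple normal crossing divisor $D=\bigcup D_i$. Let $(E,\nabla,h)$ be a tame harmonic bundle on $Y-D$. Near a general point of $D_i=\{z=0\}$, a multi-valued flat section has weight $\leq w$ if its norm is $O(|z|^{-w-\epsilon})$ on sectors, for any $\epsilon>0$. This gives the filtered local system of \cite{m2}, Section 6. Let $W_i\subset\R$ be the finite set of weights along $D_i$. It consists of the numbers $a+\mathrm{Re}\,\alpha$, where $(a,\alpha)$ runs through the KMS-spectrum at $\lambda=1$.

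On a curve, the degree of a filtered local system is minus the sum of its weights. The filtered local system of a tame harmonic bundle is polystable of degree $0$ (\cite{s1}).

\subsection{Review of pure twistor $D$-modules}\label{sub;twistor}

We use regular polarizable pure twistor $D$-modules in the generality of \cite{m1}. If $\mathcal{M}$ is the underlying $\mathcal{R}$-module of $\T$, we put $\T_1:=\mathcal{M}/(\lambda-1)\mathcal{M}$. Tate twists do not change $\T_1$, so we ignore the weight of $\T$. The following three results are used.

\begin{description}
\item[(T1)] (\cite{m1}, Theorem 19.6.) Any $\T$ is a direct sum of modules with strict support. Those with strict support $Z$ correspond to the tame harmonic bundles defined on smooth Zariski open subsets of $Z$. On such a subset, $\DR(\T_1)=H[\dim Z]$, where $H$ is the local system of the harmonic bundle.

\item[(T2)] (\cite{sab}, Theorem 6.1.1, generalized in \cite{m1} and in \cite{m3}, Theorem 18.1.1.) For a morphism $f$ of smooth projective varieties, the modules $\mathcal{H}^kf_{\dagger}\T$ are regular, pure and polarizable, and they satisfy the hard Lefschetz theorem. They have no $\lambda$-torsion, so their formation commutes with the specialization at $\lambda=1$. Hence, if $K$ is a harmonic perverse sheaf, then so is $\pH^k(Rf_*K)$, and the relative hard Lefschetz theorem holds for $K$.

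\item[(T3)] (\cite{m1}, Chapter 15.) Let $\T$ correspond to a tame harmonic bundle $(E,\nabla,h)$ on $Y-D$, as in Subsection \ref{sub;harm}, and put $M:=\T_1$. Around any point of $D_i=\{z=0\}$, the module $M$ has an increasing filtration $V_b$ $(b\in\R)$, good with respect to the $V$-filtration of $\mathcal{D}_Y$ along $z$, with the following properties.
\begin{enumerate}
\item $z:\Gr^V_b\to\Gr^V_{b-1}$ is bijective for $b<0$.
\item $\partial_z:\Gr^V_b\to\Gr^V_{b+1}$ is bijective for $b>-1$.
\item The action of $z\partial_z$ on $\Gr^V_b$ is annihilated by a polynomial whose roots $\alpha$ satisfy $b+1+\mathrm{Re}\,\alpha\in W_i$.
\item Around a smooth point of $D$, and for $b<0$, the sheaf $V_b$ consists of the holomorphic sections $v$ of $E$ such that $|v|_h=O(|z|^{-b-1-\epsilon})$ for any $\epsilon>0$.
\end{enumerate}
\end{description}
The filtration in (T3) is the specialization at $\lambda=1$ of the filtration which expresses the strict specializability of $\mathcal{M}$ along $z$. It is not the Kashiwara-Malgrange filtration of $M$ unless $W_i=\{0\}$.

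\subsection{Twist by a rational function}

\begin{lem}\label{lem;sign}
In the situation of {\rm(T3)}, let $j_i:Y-D_i\to Y$ be the inclusion, and put $K:=\DR(M)$.
\begin{itemize}
\item If $W_i\subset\R_{>0}$, then $K\simeq j_{i!}j_i^*K$.
\item If $W_i\subset\R_{<0}$, then $K\simeq Rj_{i*}j_i^*K$.
\end{itemize}
\end{lem}
\pf
Consider the graded module of the Kashiwara-Malgrange filtration of $M$ along $z$. Let $\Psi$ and $\Phi$ be its generalized eigenspaces for $z\partial_z$ with eigenvalues $0$ and $-1$, respectively. The first conclusion is equivalent to the bijectivity of $\partial_z:\Psi\to\Phi$, and the second to that of $z:\Phi\to\Psi$.

Two good filtrations along $z$ differ by a bounded shift. Hence $V$ induces finite filtrations on $\Psi$ and $\Phi$. Their graded pieces are the generalized eigenspaces $(\Gr^V_b)^{0}$ and $(\Gr^V_b)^{-1}$. By property 3, both $(\Gr^V_b)^0$ and $(\Gr^V_{b+1})^{-1}$ vanish unless $b+1\in W_i$.

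If $W_i\subset\R_{>0}$, only indices $b>-1$ occur. Then $\partial_z:(\Gr^V_b)^0\to(\Gr^V_{b+1})^{-1}$ is bijective by property 2. If $W_i\subset\R_{<0}$, only indices with $b+1<0$ occur. Then $z:(\Gr^V_{b+1})^{-1}\to(\Gr^V_b)^0$ is bijective by property 1.
\qed

\begin{prop}\label{prop;twist}
Let $H$ be a harmonic local system on $Y-D$. Let $\varphi$ be a rational function on $Y$ which is invertible on $Y-D$. Then there is a harmonic perverse sheaf $K$ on $Y$, with $K_{|Y-D}=H[\dim Y]$, such that
\begin{itemize}
\item $K\simeq j_{i!}j_i^*K$ if $\varphi$ has a zero along $D_i$,
\item $K\simeq Rj_{i*}j_i^*K$ if $\varphi$ has a pole along $D_i$.
\end{itemize}
\end{prop}
\pf
Let $h$ be a tame pluri-harmonic metric of $H$. For $b\in\R$, the trivial flat line bundle with the metric $|\varphi|^{-2b}$ is a tame harmonic bundle. Hence $|\varphi|^{-2b}h$ is also a tame pluri-harmonic metric of $H$. Its set of weights along $D_i$ is $W_i+b\cdot\ord_{D_i}\varphi$. Take $b$ sufficiently large, and apply (T1) and Lemma \ref{lem;sign}.
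\qed

\section{Local systems}

Let $X$ be smooth and connected. Let $\mathcal{C}(X)$ be the class of local systems, defined on non-empty Zariski open subsets of $X$, which can be embedded in a harmonic local system after shrinking the subset. By (H1) and (H2), it contains the semisimple local systems. It is stable under subobjects, direct sums, tensor products and pull backs by dominant maps.

\subsection{Quotients}

\begin{lem}\label{lem;quot}
The class $\mathcal{C}(X)$ is stable under quotients.
\end{lem}
\pf
Let $A\subset B\subset H$, where $H$ is harmonic, and let $d$ be the rank of $A$. The exterior product gives an injection
\[
 (B/A)\otimes\det A\longrightarrow \textstyle\bigwedge^{d+1}B\subset\bigwedge^{d+1}H.
\]
The local system $(\det A)^{-1}$ has rank one, and hence it is harmonic. Therefore $B/A$ is contained in the harmonic local system $\bigwedge^{d+1}H\otimes(\det A)^{-1}$.
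\qed

\subsection{Extensions}

\begin{prop}\label{prop;ext}
Let $U\subset\A^n$ be a non-empty Zariski open subset. Let
\[
 0\longrightarrow N\longrightarrow E\stackrel{a}{\longrightarrow}\C_U\longrightarrow 0
\]
be an exact sequence of local systems on $U$, where $N$ is harmonic. Then $E\in\mathcal{C}(\A^n)$.
\end{prop}
\pf
After shrinking and translating, we may assume $U=\{F\neq0\}$ for a polynomial $F$ with $F(0)\neq 0$. We take a Zariski open subset $U'\subset U$ over which the divisors
\[
 \{t=0\},\quad\{t=1\},\quad\{t=\infty\},\quad\{F(tx)=0\}_{\rm red}
\]
of $\PP^1\times U'$ are mutually disjoint, and finite \'etale over $U'$. We put
\[
 W:=\{(t,x)\in\A^1\times U'\mid F(tx)\neq0\},\qquad \Sigma:=\{t=0\}\cup\{t=1\}\subset W.
\]
Let $j:W-\Sigma\to W$ be the inclusion. We define $\pi:W\to U'$ and $m:W\to U$ by $\pi(t,x)=x$ and $m(t,x)=tx$. The pair $(W,\Sigma)$ is topologically locally trivial over $U'$, and the fibers $W_x$ are connected. Hence
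\[
 H:=R^1\pi_*\bigl(j_!j^*m^*N\bigr)
\]
is a local system on $U'$, with stalks $H^1(W_x,\{0,1\};m^*N)$.

\vspace{.05in}
\noindent{\em Step 1: $H$ is harmonic on a Zariski open subset.}
Take a projective birational morphism $Y\to\PP^1\times\PP^n$ which is an isomorphism over $\PP^1\times U'$, such that $Y$ is smooth and the complement of $W-\Sigma$ is a simple normal crossing divisor. Take an integer $\ell$ with $2\ell>\deg F$, and put
\[
 \varphi:=\frac{t^{\ell}(t-1)^{\ell}}{F(tx)}.
\]
This function is invertible on $W-\Sigma$. It has zeros along $\Sigma$, and poles along $\{F(tx)=0\}$ and $\{t=\infty\}$.

We apply Proposition \ref{prop;twist} to $m^*N$ and $\varphi$, and obtain a harmonic perverse sheaf $K$ on $Y$. On $\PP^1\times U'$, it is the $*$-extension from $W$ of $j_!j^*m^*N[n+1]$. Let $q:Y\to\PP^n$ be the projection. Then $\pH^0(Rq_*K)_{|U'}=H[n]$. By (T2) and (T1), $H$ is harmonic after shrinking $U'$.

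\vspace{.05in}
\noindent{\em Step 2: $E_{|U'}$ is contained in $H\oplus\C_{U'}$.}
Let $\mathcal{Q}$ be the quotient sheaf $m^*E/j_!j^*m^*N$ on $W$. It is the fiber product of $\C_W$ and $(m^*E)_{|\Sigma}$ over $\C_{\Sigma}$. Note $m(0,x)=0$ and $m(1,x)=x$. Since $W_x$ is connected, we have
\[
 (\pi_*\mathcal{Q})_x=\{(e',e)\in E_0\times E_x\mid a(e')=a(e)\},
\]
where $E_0$ is the stalk at the origin. We also have the exact sequence
\[
 \pi_*m^*E\longrightarrow\pi_*\mathcal{Q}\stackrel{\delta}{\longrightarrow}H.
\]
Fix $e_0\in E_0$ with $a(e_0)=1$. The formula $\iota(e):=(a(e)e_0,\,e)$ defines a morphism of local systems $\iota:E_{|U'}\to\pi_*\mathcal{Q}$.

Let $e\in E_x$ satisfy $a(e)=0$ and $\delta\iota(e)=0$. Then there is a flat section of $m^*E$ on $W_x$ with the value $0$ at $t=0$ and the value $e$ at $t=1$. Such a section is identically $0$, so $e=0$. Therefore $(\delta\iota,a):E_{|U'}\to H\oplus\C_{U'}$ is injective.
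\qed

\subsection{Proof of Theorem \ref{thm;A}}

\begin{thm}\label{thm;local}
Any local system $L$ on a non-empty Zariski open subset of $X$ belongs to $\mathcal{C}(X)$.
\end{thm}
\pf
First let $X=\A^n$. We use induction on the rank. Take an exact sequence $0\to A\to L\to B\to0$, where $B$ is simple. By the hypothesis of the induction, we may shrink the open subset so that $A$ is contained in a harmonic local system $H$. By push out, $L$ is contained in an extension
\[
 0\longrightarrow H\longrightarrow L'\longrightarrow B\longrightarrow0.
\]
Let $E\subset L'\otimes B^{\vee}$ be the inverse image of $\C\cdot\mathrm{id}_B\subset B\otimes B^{\vee}$. It is an extension of $\C$ by the harmonic local system $H\otimes B^{\vee}$. Hence $E\in\mathcal{C}(\A^n)$ by Proposition \ref{prop;ext}, and so $E\otimes B\in\mathcal{C}(\A^n)$.

The image of the evaluation map $E\otimes B\to L'$ contains $H$ and maps onto $B$. Thus the map is surjective. By Lemma \ref{lem;quot}, we obtain $L'\in\mathcal{C}(\A^n)$, and hence $L\in\mathcal{C}(\A^n)$.

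In general, we shrink $X$ so that there is a finite \'etale morphism $g$ onto a Zariski open subset of $\A^n$. Then $g_*L\in\mathcal{C}(\A^n)$, and hence $g^*g_*L\in\mathcal{C}(X)$. Since $L$ is a quotient of $g^*g_*L$, Lemma \ref{lem;quot} finishes the proof.
\qed

\section{Perverse sheaves}

Recall that $j_!$ and $Rj_*$ are exact on perverse sheaves if $j$ is an affine locally closed immersion (\cite{bbd}, Corollaire 4.1.3). The relation of being a subquotient is transitive. It is preserved by direct sums and by exact functors.

\subsection{Reduction to standard objects}

Let $X_0$ be an affine variety. By a {\em standard object} on $X_0$, we mean $j_!N[d]$, where $j:V\to X_0$ is the inclusion of a smooth connected affine locally closed subvariety of dimension $d$, and $N$ is a local system on $V$.

\begin{lem}\label{lem;glue}
Any perverse sheaf $P$ on $X_0$ is a subquotient of a finite direct sum of standard objects.
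\end{lem}
\pf
Let $Z$ be the support of $P$. We use induction on $d=\dim Z$. The case $d=0$ is clear.

Choose a function $f$ on $X_0$ such that $\dim(Z\cap\{f=0\})<d$, the set $V:=Z\cap\{f\neq0\}$ is smooth of pure dimension $d$, and $P_{|V}=N[d]$ for a local system $N$. By Beilinson's gluing theorem (\cite{b1}, see also \cite{reich}), $P$ is the middle cohomology of a complex
\[
 \Psi_f(P)\longrightarrow\Xi_f(P)\oplus\Phi_f(P)\longrightarrow\Psi_f(P).
\]Here $\Phi_f(P)$ is supported on $Z\cap\{f=0\}$. The maximal extension $\Xi_f(P)$ is a subquotient of $j_!(N\otimes f^*J)[d]$, where $J$ is a unipotent local system of sufficiently large rank on $\A^1-\{0\}$. The latter perverse sheaf is a direct sum of standard objects, and the hypothesis of the induction applies to $\Phi_f(P)$.
\qed

\subsection{Proof of Theorem \ref{thm;B} in the regular case}

Let $X$ be a smooth projective variety, and let $s_0$ be a non-zero section of a very ample line bundle $\mathcal{L}$. Let $k:X_0:=\{s_0\neq0\}\to X$ be the inclusion.

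\begin{prop}\label{prop;std}
For any standard object $j_!N[d]$ on $X_0$, the perverse sheaf $Rk_*j_!N[d]$ is a subquotient of a harmonic perverse sheaf on $X$.
\end{prop}
\pf
The case $d=0$ is clear, so let $d>0$. Let $Z$ and $\overline{Z}$ be the closures of $V$ in $X_0$ and $X$, respectively. By Theorem \ref{thm;local}, there is a non-zero regular function $f$ on $Z$ with the following properties: the set $V_1:=\{f\neq 0\}$ is contained in $V$, and $N_{|V_1}$ is contained in a harmonic local system $H$ on $V_1$.

Take a projective resolution $Y\to\overline{Z}$ which is an isomorphism over $V_1$, such that $D':=Y-V_1$ is a simple normal crossing divisor. Let $\pi:Y\to X$ be the induced morphism. Let $D_-\subset D'$ be the support of the zero divisor of $\pi^*s_0$, so that $Y-D_-=\pi^{-1}(X_0)$.

Take a general section $s$ of $\mathcal{L}$. By Bertini's theorem, the zero divisor $\Gamma$ of $\pi^*s$ has no common component with $D'$, and $D:=D'\cup\Gamma$ is a simple normal crossing divisor. We put $V_2:=Y-D=V_1\cap\{s\neq0\}$, and let $j_2:V_2\to X_0$ be the inclusion.

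The function $s/s_0$ has a pole along every component of $D_-$. Hence, for sufficiently large $\ell$, so does
\[
 \varphi:=f\cdot(s/s_0)^{\ell}.
\]
The function $\varphi$ is invertible on $V_2$. It is regular on $Y-D_-$, and it vanishes along all the other components of $D$.

We apply Proposition \ref{prop;twist} to $H_{|V_2}$ and $\varphi$, and obtain a harmonic perverse sheaf $K$ on $Y$. Its restriction to $Y-D_-$ is the extension by zero of $H_{|V_2}[d]$, and $K$ is the $*$-extension of this restriction. Since $Y-D_-\to X_0$ is proper, we obtain
\[
 R\pi_*K\simeq Rk_*\,j_{2!}\bigl(H_{|V_2}\bigr)[d].
\]
The right hand side is perverse, because $V_2$ and $X_0$ are affine. Hence it is harmonic by (T2). It contains $Rk_*j_{2!}(N_{|V_2})[d]$ as a subobject.

Let $u:V_2\to V$ be the inclusion. The morphism $u_!u^*N[d]\to N[d]$ of perverse sheaves is surjective. Indeed, its cokernel is supported on $V-V_2$, and $N[d]$ has no non-zero quotient with smaller support. We apply the exact functor $Rk_*j_!$, and conclude that $Rk_*j_!N[d]$ is a quotient of $Rk_*j_{2!}(N_{|V_2})[d]$.
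\qed

\begin{thm}\label{thm;global}
Any perverse sheaf $P$ on $X$ is a subquotient of a harmonic perverse sheaf.
\end{thm}
\pf
Cover $X$ by finitely many open subsets $k_i:X_i\to X$ of the above form. The morphism $P\to\bigoplus_iRk_{i*}k_i^*P$ is injective, since its kernel vanishes on each $X_i$. By Lemma \ref{lem;glue} and the exactness of $Rk_{i*}$, each summand is a subquotient of a direct sum of objects treated in Proposition \ref{prop;std}.
\qed

\section{Variants}

\subsection{Semisimple limits}

\begin{thm}\label{thm;limit}
Any perverse sheaf on a smooth projective variety is a subquotient of a semisimple limit.
\end{thm}
\pf
We call a local system a semisimple limit if it is of the form $\mathbf{H}/\tau\mathbf{H}$, where $\mathbf{H}$ is a local system of free $\C[[\tau]]$-modules and $\mathbf{H}\otimes\C((\tau))$ is semisimple. We repeat Sections 3 and 4 with ``semisimple limit'' in place of ``harmonic''.

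The analogue of (H1) is trivial. Semisimplicity is preserved by tensor operations in characteristic $0$. It is also preserved by pull backs under dominant maps, for which the image of the fundamental group has finite index. We used only such pull backs, so the analogue of (H2) holds where needed.

Propositions \ref{prop;ext} and \ref{prop;std} are the only remaining places where harmonic metrics were used. We replace Proposition \ref{prop;twist} as follows. Let $\mathbf{L}_b$ be the local system of rank one over $\C[[\tau]]$ on $\A^1-\{0\}$ with the monodromy $e^{b\tau}$. Put $\mathbf{H}_b:=\mathbf{H}\otimes\varphi^*\mathbf{L}_b$, which has the same reduction as $\mathbf{H}$. For all but finitely many $b\in\C$, the local monodromy of $\mathbf{H}_b\otimes\C((\tau))$ has no eigenvalue $1$ around any $D_i$ with $\ord_{D_i}\varphi\neq0$. Across these components, the $!$-extension, the $*$-extension and the intermediate extension then coincide over $\C((\tau))$.

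We replace (T2) with the decomposition theorem for semisimple perverse sheaves (\cite{sab}, \cite{m1}). It holds over $\C((\tau))$, because the algebraic closure of this field is isomorphic to $\C$.

In Step 1 of Proposition \ref{prop;ext}, let $\mathbf{N}$ be a lift of $N$ as above, and consider $R\pi_*j_!(j^*m^*\mathbf{N}\otimes\varphi^*\mathbf{L}_b)$. Its derived reduction has cohomology only in degree $1$, since $W_x$ is a connected affine curve and $\{0,1\}$ is non-empty. Hence it is a local system of free modules placed in degree $1$, with the reduction $H$. Over $\C((\tau))$, it is the restriction to $U'$ of a projective direct image of a semisimple perverse sheaf, up to shift. Thus $H$ is a semisimple limit.

In Proposition \ref{prop;std}, consider $Rk_*j_{2!}\mathbf{H}_b[d]$. Its derived reduction is $Rk_*j_{2!}H[d]$. Over $\C((\tau))$, it is perverse, and it is the direct image under $\pi$ of the intermediate extension of a semisimple local system. Hence it is semisimple over $\C((\tau))$. The rest of the argument is unchanged.
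\qed

\subsection{Irregular holonomic $D$-modules}

\begin{thm}\label{thm;wild}
Any algebraic holonomic $D$-module on a smooth projective variety is a subquotient of $\T_1$ for some polarizable wild pure twistor $D$-module $\T$.
\end{thm}
\pf
A wild harmonic bundle on a smooth quasi-projective variety determines an algebraic flat connection, namely the fiber at $\lambda=1$ of its meromorphic prolongment. We call such a connection harmonic. We use the following results of \cite{m3}.
\begin{itemize}
\item Semisimple connections are harmonic (Theorem 19.4.1). The prolongment is compatible with tensor operations and pull backs (Chapter 11). These give (H1) and (H2).
\item (T1) and (T2) hold for wild harmonic bundles and wild pure twistor $D$-modules (Theorem 19.1.3 and Theorem 18.1.1).
\item A wild harmonic bundle is good on a suitable normal crossing model, after shrinking its domain if necessary. On such a model, properties 1--3 of (T3) hold, with $W_i$ defined by the KMS-spectrum along $D_i$ (Chapter 12; see also \cite{m4}, Chapter 5).
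\end{itemize}

We repeat Sections 2--4 with algebraic connections, holonomic $D$-modules and their six operations.

The criteria for the $!$-extension and the $*$-extension in the proof of Lemma \ref{lem;sign} hold for any holonomic $D$-module. The twist by $|\varphi|^{-2b}$ changes neither the algebraic connection nor goodness. Hence Proposition \ref{prop;twist} holds on a good model.

In Proposition \ref{prop;ext}, we shrink $U'$ so that the harmonic bundle $m^*N$ is good on $\PP^1\times U'$, and so that the direct images which occur are connections compatible with base change. Their fibers are then de Rham cohomology groups. We define $\mathcal{Q}$ as the cone of $j_!j^*m^*N\to m^*E$, with connections placed in degree $0$. The description of its direct image in degree $0$ and the definitions of $\delta$ and $\iota$ are the same. The proof of the injectivity uses only that a horizontal section on $W_x$ which vanishes at one point is $0$.

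Beilinson's gluing theorem holds for holonomic $D$-modules (\cite{b1}), which gives Lemma \ref{lem;glue}. In Proposition \ref{prop;std}, we take $Y$ to be a good model. Adding the general divisor $\Gamma$ preserves goodness. The remaining steps are formal.
\qed

\section{Optimality}

Let $X$ be a smooth connected projective variety of dimension $n\geq 1$, and let $L$ be a local system on $X$.

\begin{prop}\label{prop;opt1}
If $L[n]$ is a subobject of a harmonic perverse sheaf, then $L$ is semisimple.
\end{prop}
\pf
Since $L[n]$ has no non-zero quotient with smaller support, we may assume by (T1) that $L[n]\subset\DR(\T_1)$, where $\T$ has the strict support $X$. Let $D$ be a divisor outside which $\T$ is given by a harmonic local system $H$ with a metric $h$. We have $L_{|X-D}\subset H$.

Take a general point of a component $\{z=0\}$ of $D$, and a local flat section $e$ of $L$ around it. It gives a section of $\T_1$ annihilated by $\partial_z$. By property 2 of (T3), it lies in $V_{-1}$. By property 4, we obtain $|e|_h=O(|z|^{-\epsilon})$ for any $\epsilon>0$.

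Let $C\subset X$ be a general complete intersection curve. For any local subsystem $A\subset L$, the weights induced on $A_{|C-D}$ are $\leq0$, so its degree is $\geq0$. The filtered local system of $H_{|C-D}$ is polystable of degree $0$. Hence $A_{|C-D}$ is a direct summand of $H_{|C-D}$, and therefore of $L_{|C-D}$. Since $\pi_1(C-D)\to\pi_1(X)$ is surjective, $A$ is a direct summand of $L$.
\qed

\begin{prop}\label{prop;opt2}
Assume that $X$ is a simple abelian variety and $n\geq2$. If $L_{|X-D}$ is harmonic for some divisor $D$, then $L$ is semisimple.
\end{prop}
\pf
Let $\rho$ be the monodromy representation, and let $\gamma\in\pi_1(X)$. Let $\nu$ be the logarithm of the unipotent part of $\rho(\gamma)$. It is a polynomial in $\rho(\gamma)$. Since $\pi_1(X)$ is abelian, $\nu$ is a central nilpotent element of $\mathrm{End}(L)$.

Let $D_i^{\circ}$ be a smooth dense open subset of a component of $D$, disjoint from the other components. It has positive dimension, so it generates $X$. Hence the image of $\pi_1(D_i^{\circ})$ has finite index in $\pi_1(X)$. The filtration by weights along $D_i$ is invariant under this image. It is therefore invariant under a power of $\rho(\gamma)$, and hence under $\nu$.

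Let $C$ be a general complete intersection curve. Then $\nu$ is an endomorphism of the polystable filtered local system on $C-D$. It is central in the endomorphism algebra, because $\pi_1(C-D)\to\pi_1(X)$ is surjective. This algebra is semisimple, so $\nu=0$. Thus the commuting operators $\rho(\gamma)$ are all semisimple, and so is $L$.
\qed

\end{document}
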